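\documentclass{amsart}

\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\MI}{\mathrm{MI}}
\newcommand{\mi}{\mathrm{m.i}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\f}{\mathbb{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{A short proof of the solvability of $\MI$-groups}
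\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le, Moori and Tong-Viet proved that a normal subgroup $N$ of a finite group $G$ is solvable if each nonlinear irreducible character of $G$ that is nontrivial on $N$ has a multiple induced from a proper subgroup. We give a short proof. One elementary inequality for doubly transitive groups, combined with Guralnick's list of subgroups of prime power index, replaces the analysis of the maximal subgroups of the groups of Lie type and of the alternating groups.
\end{abstract}

\maketitle

\section{Introduction and Notation}

We consider complex characters of finite groups, and $\Irr(G)$ stands for the set of irreducible characters of $G$. By a theorem of Taketa, $G$ is solvable if each member of $\Irr(G)$ is induced from a linear character of a subgroup (see \cite[Chapter~5]{Isaacs}). Dornhoff \cite{Dornhoff} and Isaacs \cite{Isaacs84} weakened the requirement that the inducing characters be linear. K\"onig \cite{Konig} then showed that it is enough for a multiple of each irreducible character to be induced from a solvable section. Le, Moori and Tong-Viet \cite{LMT} asked only that the inducing subgroup be proper.

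In their terminology, a nonlinear $\chi\in\Irr(G)$ is \emph{multiply imprimitive}, or an \emph{$\mi$ character}, if $\lambda^G=m\chi$ for some proper subgroup $H$, some $\lambda\in\Irr(H)$ and some integer $m\geq1$. For $N\unlhd G$, let $\Irr(G|N)$ consist of the irreducible characters of $G$ whose kernel does not contain $N$. One calls $G$ an \emph{$\MI$-group relative to $N$} if all nonlinear members of $\Irr(G|N)$ are $\mi$ characters, and an \emph{$\MI$-group} if this holds for $N=G$. Our aim is a simpler proof of the main theorem of \cite{LMT}.

\begin{theorem}\label{th1}
If $N\unlhd G$ and $G$ is an $\MI$-group relative to $N$, then $N$ is solvable.
\end{theorem}

Two consequences are drawn in \cite{LMT}. The first is the case $N=G$.

\begin{corollary}\label{cor1}
All $\MI$-groups are solvable.
\end{corollary}

\begin{corollary}\label{cor2}
Let $H<G$. If each nonprincipal irreducible character of $H$ induces to a multiple of an irreducible character of $G$, then $H$ has solvable normal closure in $G$.
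\end{corollary}

As in \cite{Konig,LMT}, we reduce to a statement about simple groups. The reduction is in Section~\ref{reduction}, the statement is proved in Sections~\ref{Lie}--\ref{Spor}, and Section~\ref{proofs} collects the results.

\begin{theorem}\label{th2}
Every nonabelian simple group $S$ has a nonlinear irreducible character that extends to $\Aut(S)$ and is not an $\mi$ character.
\end{theorem}

For the infinite families we use the same characters as \cite{Konig,LMT}, namely the Steinberg character and the character of degree $n-1$ of $\Alt_n$. Most of the work in those papers goes into finding the maximal subgroups that meet every semisimple class of a group of Lie type. In \cite{LMT} this takes Zsigmondy primes, the subgroup structure of the classical groups and two classification theorems for maximal subgroups, and the surviving families must then be eliminated one at a time.

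We argue locally instead. Induction does not increase the mean absolute value of a character, and this bounds $m$. Applied in the parabolic subgroups of rank one, the bound shows that the inducing subgroup $H$ satisfies $S=HU$, where $U$ is a Sylow subgroup for the characteristic $p$. Only $\PSp_{2n}(3)$ needs an extra paragraph. Thus $|S:H|$ is a prime power, and Guralnick's theorem \cite{Guralnick} applies. For $m=1$ the factorization is not new. It follows from the fact that $U$ fixes just one line of an irreducible module in characteristic $p$, and the imprimitive modules of this kind were found by Seitz \cite{Seitz}. For the sporadic groups, a second inequality reduces the problem to comparing one character degree with the smallest indices of subgroups.

Besides standard character theory and the standard structure of the groups of Lie type, we quote the classification of finite simple groups, the extendibility of the Steinberg character, Guralnick's theorem, and the Atlas data in Table~\ref{tab}. Remark~\ref{fpf} explains why the classification is to be expected.

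\medskip
\noindent\textbf{Notation.} Restriction and induction are written $\chi_H$ and $\lambda^G$, and $[\ ,\ ]$ is the inner product of characters. For a class function $\varphi$ of $G$ we put
\[
\|\varphi\|=\frac1{|G|}\sum_{g\in G}|\varphi(g)|.
\]

\section{Reduction to simple groups}\label{reduction}

\begin{lemma}\label{mackey}
Let $H,X\leq G$, and suppose that $\lambda^G=m\chi$ with $\lambda\in\Irr(H)$. If $\mu$ is an irreducible constituent of $\lambda_{H\cap X}$, then all irreducible constituents of $\mu^X$ occur in $\chi_X$.
\end{lemma}

\begin{proof}
By Mackey's formula, $(\lambda_{H\cap X})^X$ is a summand of $(\lambda^G)_X=m\chi_X$.
\end{proof}

The next lemma condenses the reductions in \cite{Konig,LMT}. The tensor construction in its proof is the usual one (compare \cite{Bianchi}).

\begin{lemma}\label{chief}
Let $M/K\cong S^k$ be a chief factor of $G$, with $S$ nonabelian simple. If Theorem~\ref{th2} holds for $S$, then some nonlinear $\chi\in\Irr(G|M)$ is not an $\mi$ character.
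\end{lemma}

\begin{proof}
Let $\theta\in\Irr(S)$ be as in Theorem~\ref{th2}, and let $W$ afford an extension of $\theta$ to $\Aut(S)$. Then $\Aut(M/K)\cong\Aut(S)\wr\mathrm{Sym}(k)$ acts on $W^{\otimes k}$, and hence so does $G$. The resulting character $\chi$ restricts to $M$ as the inflation of $\theta\times\dots\times\theta$. So $\chi_M$ is irreducible, and $\chi$ is a nonlinear member of $\Irr(G|M)$.

Suppose that $\lambda^G=m\chi$, where $H\leq G$ and $\lambda\in\Irr(H)$. Then $K\leq\ker\lambda^G\leq\ker\lambda$. Let $X/K$ be a simple direct factor of $M/K$. As $\chi_X$ is a multiple of $\theta$, Lemma~\ref{mackey} gives an irreducible character of $(H\cap X)/K$ that induces to a multiple of $\theta$. The choice of $\theta$ forces $X\leq H$. Therefore $M\leq H$, and $\chi_H$ is irreducible. Frobenius reciprocity now gives $\lambda=\chi_H$ and $m=1$. Comparing degrees, we get $H=G$.
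\end{proof}

The following inequality will serve for both the groups of Lie type and the alternating groups. Let $G$ act doubly transitively, with permutation character $\pi$, and let $T$ be the pointwise stabilizer of two points. Put
\[
\delta=\frac1{|T|}\sum_{t\in T}\frac1{\pi(t)}.
\]
This number depends only on the permutation group induced by $G$.

\begin{lemma}\label{key}
Let $G$ act doubly transitively on $n$ points, and suppose that $\lambda^G=m(\pi-1_G)$, where $H\leq G$ and $\lambda\in\Irr(H)$. Then $2m\delta\leq1$. In particular, if $\delta>1/4$, then $|G:H|$ divides $n-1$.
\end{lemma}

\begin{proof}
The triangle inequality, applied to the formula for an induced character, gives $\|\lambda^G\|\leq\|\lambda\|$. By Cauchy--Schwarz, $\|\lambda\|\leq[\lambda,\lambda]^{1/2}=1$.

The values of $\pi-1_G$ sum to zero, so the positive ones account for half of $\|\pi-1_G\|$. An element $g$ fixes $\pi(g)(\pi(g)-1)$ ordered pairs of distinct points, and the stabilizer of each such pair is conjugate to $T$. Hence
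\[
\|\pi-1_G\|=\frac2{|G|}\sum_{\pi(g)\geq2}\frac{\pi(g)(\pi(g)-1)}{\pi(g)}
=\frac{2n(n-1)}{|G|}\sum_{t\in T}\frac1{\pi(t)}=2\delta.
\]
Thus $2m\delta\leq1$. If $\delta>1/4$, then $m=1$ and $|G:H|\lambda(1)=n-1$.
\end{proof}

\section{Finite simple groups of Lie type}\label{Lie}

Here $S$ is a simple group of the form $\mathbf G^F/Z(\mathbf G^F)$, where $\mathbf G$ is a simply connected simple algebraic group in characteristic $p$ and $F$ is a Steinberg endomorphism. So the Tits group is excluded, while $\Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ appear only as $\PSL_2(9)$, $\PSU_3(3)$ and $\PSL_2(8)$. See \cite[Chapter~2]{GLS} for the structure of these groups and the isomorphisms among them.

Let $B$ be a Borel subgroup and $U=O_p(B)$, a Sylow $p$-subgroup of $S$. Let $P_1,\dots,P_r$ be the parabolic subgroups that are minimal subject to containing $B$ properly. They generate $S$. Each $P_i$ acts doubly transitively on the cosets of $B$ in $P_i$, and $|P_i:B|-1$ is a power of $p$. We write $\delta_i$ for the value of $\delta$ in this action.

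We need two facts about the Steinberg character $\St\in\Irr(S)$.
\begin{enumerate}
\item[(S1)] It has degree $|U|$ and extends to $\Aut(S)$ \cite{Feit}.
\item[(S2)] For $P=P_i$, the only irreducible constituent of $\St_P$ with $O_p(P)$ in its kernel is $(1_B)^P-1_P$.
\end{enumerate}
Fact (S2) holds because $\St_P$ is induced from the Steinberg character of a Levi complement $L$ \cite[Proposition~6.3.3]{Carter}, and in rank one that character is $(1_{B\cap L})^L-1_L$.

\begin{lemma}[Guralnick]\label{index}
If $S$ has a proper subgroup of $p$-power index, then either $S$ is isomorphic to $\Alt_5$, $\Alt_8$, $\PSL_2(7)$ or $\PSL_2(11)$, or $S=\PSp_4(3)$ and $p=3$.
\end{lemma}

\begin{proof}
By \cite[Theorem~1]{Guralnick}, a nonabelian simple group with a subgroup of index $p^a>1$ is $\Alt_n$ with $n=p^a$, or $\PSL_n(q)$ with $(q^n-1)/(q-1)=p^a$, or one of $\PSL_2(11)$, $\mathrm M_{11}$, $\mathrm M_{23}$, $\PSp_4(3)$ with $p^a=11,11,23,27$ respectively. The Mathieu groups are not of Lie type, and $\Alt_n$ is so only for $n=5,6,8$. In the second case $p\nmid q$, so $\PSL_n(q)$ has two characteristics and is $\Alt_5$ or $\PSL_2(7)$.
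\end{proof}

Next we check the hypothesis of Lemma~\ref{key}.

\begin{lemma}\label{rankone}
We have $\delta_i>1/4$, unless $S=\PSp_{2n}(3)$ with $n\geq2$ and $p=3$, and $P_i$ belongs to the long simple root.
\end{lemma}

\begin{proof}
The permutation group induced by $P_i$ is one of the following groups in its natural action (see \cite[Section~7.7]{DM} for these actions), where $s$ is a power of $p$. In each case the elements of a two-point stabilizer $T$ that fix a third point form a subgroup $T_0$.
\begin{itemize}
\item $\PSL_2(s)$ or $\PGL_2(s)$: here $|T|=(s-1)/\gcd(2,s-1)$ or $s-1$, and $T_0=1$.
\item ${}^2B_2(s)$ or ${}^2G_2(s)$ with $s\geq8$: here $|T|=s-1$ and $|T_0|\leq2$.
\item $\PSU_3(s)$ or $\PGU_3(s)$: here $|T:T_0|=s-1$.
\end{itemize}
If $T_0\neq T$, then $\pi(t)=2$ for at least half of the $t\in T$. The identity also contributes positively to $\delta_i$, so $\delta_i>1/4$. Four groups remain. For $\PSL_2(2)$ we have $\delta_i=\frac13$, and for $\PGU_3(2)$ we have $\delta_i=\frac13(\frac19+\frac13+\frac13)=\frac7{27}>\frac14$.

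The group $\PSU_3(2)$ does not occur. It could arise only in $\PSU_{2k+1}(2)$ with $k\geq2$, and there the matrices $\mathrm{diag}(\det g,\,g,\,\det g)\in\mathrm{SU}_5(2)$, with $g\in\mathrm{GU}_3(2)$, induce all of $\PGU_3(2)$.

Finally, suppose that $P_i$ induces $\PSL_2(3)$, so that $T=1$. Then $F$ defines $\mathbf G$ over $\f_3$, and $P_i$ belongs to an $F$-stable simple root $\alpha$. As $S$ is simple, $\mathbf G$ is not of type $A_1$. Unless $\alpha$ is the long simple root of $C_n$ (including $B_2=C_2$), some simple root $\beta$ has $\la\alpha,\beta^\vee\ra$ odd. Let the $F$-orbit of $\beta$ have length $j$, and let $c$ generate $\f_{3^j}^\times$. The $F$-fixed element $\prod_{l=0}^{j-1}F^l(\beta^\vee(c))$ acts on the root subgroup of $\alpha$ by the scalar $c^{\la\alpha,\beta^\vee\ra(3^j-1)/2}=-1$. This contradicts $T=1$.
\end{proof}

\begin{lemma}\label{factor}
Exclude the case $S=\PSp_4(3)$, $p=3$. If $\lambda^S=m\,\St$, where $H\leq S$ and $\lambda\in\Irr(H)$, then $S=HU$.
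\end{lemma}

\begin{proof}
As noted in \cite{LMT}, the equation $|S:H|\lambda(1)=m|U|$ shows that $\lambda$ has $p$-defect zero. So $\lambda$ vanishes on nonidentity $p$-elements \cite[Theorem~8.17]{Isaacs}.

Let $P=P_i$ with $\delta_i>1/4$, and put $R=O_p(P)$. Then $\lambda_{H\cap R}$ is a multiple of the regular character, and so contains $1_{H\cap R}$. Since $H\cap R\unlhd H\cap P$, some irreducible constituent $\mu$ of $\lambda_{H\cap P}$ is trivial on $H\cap R$. Extend $\mu$ to a character $\nu$ of $K=(H\cap P)R$ that is trivial on $R$. Every irreducible constituent of $\nu^P$ is trivial on $R$ and occurs in $\mu^P$, hence in $\St_P$ by Lemma~\ref{mackey}. By (S2), $\nu^P$ is a multiple of $(1_B)^P-1_P$. Lemma~\ref{key} now shows that $|P:K|$ is a power of $p$. Therefore $P=KU=(H\cap P)U$, and so
\begin{equation}\label{stable}
(HU)P_i=HP_i=HU\qquad\text{whenever }\delta_i>1/4.
\end{equation}
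The $P_i$ generate $S$. By Lemma~\ref{rankone}, we obtain $S=HU$ unless $S=\PSp_{2n}(3)$ with $n\geq3$.

In that case we work in $\Sp(V)=\Sp_{2n}(3)$, replacing $H$, $B$ and the $P_i$ by their preimages and $U$ by $O_3(B)$. The $P_i$ belonging to short roots generate the stabilizer of a maximal totally isotropic subspace $E$. By \eqref{stable}, this stabilizer lies in $HU$. It follows that $B=(H\cap B)U$, and that the stabilizer of $E$ in $H$ induces a subgroup of $3$-power index in $\mathrm{GL}(E)$. By Lemma~\ref{index} for $\PSL_n(3)$, this subgroup contains $\mathrm{SL}(E)$. Since $B$ was arbitrary, these conclusions hold for all $B$ and all $E$.

Fix $0\neq a\in V$. The group $H$ contains a Sylow $2$-subgroup, that is, a split maximal torus, of a Borel subgroup fixing $\la a\ra$. So some $t\in H$ acts as $-1$ on a hyperbolic plane containing $a$ and trivially on its orthogonal complement $W$. Let $Q\leq\Sp(V)$ consist of the elements that fix $a$ and act trivially on $a^\perp/\la a\ra$. This group is extraspecial, and $Z(Q)$ is the group of transvections with centre $\la a\ra$. The map $u\mapsto(u-1)|_W$ identifies $Q/Z(Q)$ with $\Hom(W,\la a\ra)$.

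Given $0\neq b\in W$, choose $E$ containing $a$ and $b$. We find $h\in H$ with $ha=a$ and $hb=a+b$. Then $th^{-1}th$ lies in $H\cap Q$ and sends $b$ to $b-a$. Thus the image of $H\cap Q$ in $\Hom(W,\la a\ra)$ is a subspace that annihilates no nonzero vector, and so is the whole space. As $Z(Q)$ is the Frattini subgroup of $Q$, we get $Q\leq H$. Hence $H$ contains all transvections, and $H=\Sp(V)$.
\end{proof}

\begin{proposition}\label{LieType}
Theorem~\ref{th2} is true for every simple group of Lie type not isomorphic to $\Alt_5$, $\Alt_8$, $\PSL_2(7)$ or $\PSL_2(11)$.
\end{proposition}

\begin{proof}
Regard $\PSp_4(3)$ as $\PSU_4(2)$, with $p=2$. If $\lambda^S=m\,\St$ with $\lambda\in\Irr(H)$, then $|S:H|$ is a power of $p$ by Lemma~\ref{factor}, and so $H=S$ by Lemma~\ref{index}. In view of (S1), the character $\St$ is as required.
\end{proof}

\section{Alternating groups}\label{Altern}

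The group $\Alt_6\cong\PSL_2(9)$ is covered by Proposition~\ref{LieType}.

\begin{proposition}\label{alternating}
Theorem~\ref{th2} is true for $\Alt_n$ when $n\geq5$ and $n\neq6$.
\end{proposition}

\begin{proof}
Let $\pi$ be the natural permutation character. Then $\pi-1$ is irreducible and extends to $\Aut(\Alt_n)=\mathrm{Sym}(n)$. The two-point stabilizer $\Alt_{n-2}$ has three orbits, so $\pi$ has mean $3$ on it, and $\delta\geq1/3$ by convexity. Since $\Alt_n$ has no proper subgroup of index less than $n$, Lemma~\ref{key} shows that $\pi-1$ is not an $\mi$ character.
\end{proof}

\section{Sporadic simple groups and the Tits group}\label{Spor}

The next lemma also deals with $\PSL_2(7)$ and $\PSL_2(11)$.

\begin{lemma}\label{prime}
Let $x\in G$ have prime order $p$, with $C_G(x)=\la x\ra$, and let $\chi\in\Irr(G)$ satisfy $\chi(x)=-1$. Suppose that $\lambda^G=m\chi$, where $H\leq G$ and $\lambda\in\Irr(H)$. If $f$ is the remainder of $n=|G:H|$ on division by $p$, then
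\[
n\leq\frac{f}{p-1}\,\chi(1)\leq\chi(1).
\]
\end{lemma}

\begin{proof}
The self-centralizing subgroup $C=\la x\ra$ is a Sylow $p$-subgroup of $G$. As $\lambda^G(x)\neq0$, we may assume that $C\leq H$. By Sylow's theorem, $C$ fixes exactly $|N_G(C):N_H(C)|$ cosets of $H$. This number is at most $|N_G(C):C|\leq p-1$ and is congruent to $n$ modulo $p$, so it equals $f$. The other cosets form $(n-f)/p$ regular orbits. By Mackey's formula, each of these contributes $\lambda(1)$ to $[(\lambda^G)_C,1_C]$. By Galois conjugation, $\chi$ takes the value $-1$ on all of $C\setminus\{1\}$. Hence
\[
\frac{m(\chi(1)-p+1)}p=[(\lambda^G)_C,1_C]\geq\frac{\lambda(1)(n-f)}p.
\]
Substituting $m=n\lambda(1)/\chi(1)$ gives $(p-1)n\leq f\chi(1)$.
\end{proof}

\begin{table}[ht]
\caption{Primes, character degrees and least indices}\label{tab}
\centering\small
\begin{tabular}{lrrr|lrrr}
\hline
$S$&$p$&$\chi(1)$&$n(S)$&$S$&$p$&$\chi(1)$&$n(S)$\\\hline
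$\PSL_2(7)$&7&6&7&$\mathrm{Co}_3$&23&275&276\\
$\PSL_2(11)$&11&10&11&$\mathrm{Co}_2$&23&275&2300\\
${}^2F_4(2)'$&13&675&1600&$\mathrm{Co}_1$&23&27300&98280\\
$\mathrm M_{11}$&11&10&11&$\mathrm{He}$&17&1920&2058\\
$\mathrm M_{12}\ (*)$&11&54&12&$\mathrm{Ru}$&29&3276&4060\\
$\mathrm M_{22}$&11&21&22&O'N&31&26752&122760\\
$\mathrm M_{23}$&23&22&23&$\mathrm{Fi}_{22}$&13&3080&3510\\
$\mathrm M_{24}\ (*)$&23&45&24&$\mathrm{Fi}_{23}$&23&30888&31671\\
$\mathrm J_1$&19&56&266&$\mathrm{Fi}_{24}'$&29&57477&306936\\
$\mathrm J_2$&7&90&100&$\mathrm{HN}$&19&8910&1140000\\
$\mathrm J_3$&19&816&6156&$\mathrm{Ly}$&37&45694&8835156\\
$\mathrm J_4$&29&1333&$>10^8$&$\mathrm{Th}$&31&27000&$>10^8$\\
$\mathrm{HS}\ (*)$&11&175&100&$\mathrm B$&47&96255&$>10^{10}$\\
$\mathrm{McL}$&11&252&275&$\mathrm M$&71&842609326&$>10^{19}$\\
$\mathrm{Suz}$&11&780&1782&&&&\\\hline
\end{tabular}
\end{table}

\begin{proposition}\label{sporadic}
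Theorem~\ref{th2} is true for the sporadic groups, the Tits group, $\PSL_2(7)$ and $\PSL_2(11)$.
\end{proposition}

\begin{proof}
For each group $S$, Table~\ref{tab} gives a prime $p$ such that an element $x$ of order $p$ generates its own centralizer, the degree of some $\chi\in\Irr(S)$ with $\chi(x)=-1$, and the least index $n(S)$ of a proper subgroup. For these data see \cite{atlas}, and also \cite{Wilson} for the subgroups. We always have $|\Out(S)|\leq2$. When $|\Out(S)|=2$, the character $\chi$ is the only one of its degree, except in $\PSL_2(11)$, where both characters of degree $10$ are invariant. So $\chi$ is invariant in $\Aut(S)$, and it extends because $\Out(S)$ is cyclic.

Suppose that $\lambda^S=m\chi$ with $H<S$ and $\lambda\in\Irr(H)$. We may take $H$ maximal, by inducing $\lambda$ to a maximal overgroup and choosing an irreducible constituent. Lemma~\ref{prime} gives $n(S)\leq|S:H|\leq\chi(1)$, which leaves only the starred groups $\mathrm M_{12}$, $\mathrm M_{24}$ and $\mathrm{HS}$. In these, the next smallest indices of maximal subgroups are $66$, $276$ and $176$, so $|S:H|=n(S)\equiv1\pmod p$. Lemma~\ref{prime} then gives $n(S)\leq\chi(1)/(p-1)$, which is false in all three cases.
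\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{th2}]
By the classification, every nonabelian simple group is covered by one of Propositions~\ref{LieType}, \ref{alternating} and~\ref{sporadic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
If $N$ is not solvable, then $G$ has a nonabelian chief factor $M/K$ with $M\leq N$. By Theorem~\ref{th2} and Lemma~\ref{chief}, some nonlinear member of $\Irr(G|M)\subseteq\Irr(G|N)$ is not an $\mi$ character.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
Let $N$ be the normal closure of $H$, and let $\chi\in\Irr(G|N)$. Then $H\nleq\ker\chi$, so $\chi_H$ has a nonprincipal irreducible constituent $\lambda$. By the hypothesis and Frobenius reciprocity, $\lambda^G$ is a multiple of $\chi$. Hence Theorem~\ref{th1} applies to $N$.
\end{proof}

\begin{remark}\label{fpf}
Let $\sigma$ be a fixed-point-free automorphism of a group $N$. Then $\sigma$ fixes no nonidentity conjugacy class, and so, by Brauer's permutation lemma, no nonprincipal irreducible character. By the Clifford correspondence, $N\rtimes\la\sigma\ra$ is an $\MI$-group relative to $N$. Theorem~\ref{th1} therefore contains the solvability of groups with a fixed-point-free automorphism \cite{Rowley}, of which we know no proof that avoids the classification.
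\end{remark}

\end{document}
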